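\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fV}{{\mathfrak V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Dilations through Commuting Pencils]{Dilations of Semigroups of Contractions through Commuting Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\ldots,A_d$ be commuting dissipative operators, embedded in a vessel that satisfies the very reasonable conditions and has a nonempty positive cone. Shamovich and Vinnikov proved that the semigroup $e^{i\sum_j t_jA_j}$, with $t$ in the closure of this cone, has a commutative unitary dilation. We give a short proof. The dilation is defined by a formula and is verified using Plancherel's theorem and Cauchy's theorem.
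\end{abstract}
\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

B. Sz.-Nagy showed in \cite{SN} that contractions, and one-parameter semigroups of contractions, have unitary dilations. T. Ando \cite{An} dilated commuting pairs, and S. Parrott \cite{Par} found a commuting triple with no dilation. With three or more parameters some hypothesis is therefore needed. One source of such hypotheses is the theory of operator vessels of M. S. Livsic, see \cite{LKMV}. In this circle of ideas, dilations of multi-parameter semigroups and the associated functional models were constructed by V. A. Zolotarev \cite{Zol}, and a frequency domain model for two dissipative operators was given by J. Ball and V. Vinnikov \cite{BV}. E. Shamovich and V. Vinnikov \cite{SV} introduced the very reasonable ($VR$) conditions on a vessel and proved that they yield a dilation on the closure of its positive cone. They allow any number of operators and imaginary parts of infinite rank.

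The purpose of this note is to give a short proof of their theorem, in the same generality and again with an explicit dilation. In \cite{SV} the group acts by shifts on the trajectories of an overdetermined system. To define this action and show that it is unitary, one transfers the $VR$ conditions from the input to the output, solves the compatibility equations in vector-valued distributions, proves regularity and causality of the solutions along lines, and applies energy balance on a dense set of smooth trajectories. We need none of these steps. We start from a representation of $\R^d$ that is visibly unitary, and we embed the original space into it. The only thing left to check is the compression formula. It holds because a certain difference of two resolvent expressions is an entire function that decays in the lower half-plane.

Both ingredients of the construction have been used before. Multiplication by exponentials of the commuting pencils of the vessel appears in \cite[Sec.~5]{SV}, where it serves to solve the compatibility equations; see also \cite{BV}. The embedding, which consists of an observability operator and the square root of an asymptotic limit, is the continuous-time form of R. G. Douglas's model for the dilation of one contraction \cite{Dou}. In discrete time, related models with linear pencils as multipliers were used for commuting pairs by B. K. Das, J. Sarkar and S. Sarkar \cite{DSS} and by H. Sau \cite{Sau} (see also \cite{BS}), and for tuples by S. Pal and P. Sahasrabuddhe \cite{PS}. Our contribution is the direct verification that these two ingredients suffice for the theorem of \cite{SV}. No result from the works just cited is used in the proof.

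In Section \ref{sec:vessels} we fix the notation for vessels. In Section \ref{sec:vr} we express the $VR$ conditions in terms of pencils and show, by comparing degrees, that the pencils commute in every admissible direction. Section \ref{sec:main} contains the statement of the dilation theorem, and Section \ref{sec:dilation} contains its proof.

\section{Commutative Operator Vessels} \label{sec:vessels}

Hilbert spaces are complex and separable, and operators are bounded. An operator $A$ is dissipative if $\frac1i(A-A^*)\geq 0$.

\begin{dfn}
A commutative vessel $\fV$ consists of commuting operators $A_1,\ldots,A_d$ on $\cH$, an operator $\Phi\colon\cH\to\cE$, and selfadjoint operators $\sigma_j$, $\gamma_{jk}=-\gamma_{kj}$ and $\gamma_{*jk}=-\gamma_{*kj}$ on $\cE$, such that for $j,k=1,\ldots,d$:
\begin{align}
A_j-A_j^*&=i\Phi^*\sigma_j\Phi, \label{eq:coll}\\
\sigma_j\Phi A_k^*-\sigma_k\Phi A_j^*&=\gamma_{jk}\Phi, \label{eq:input}\\
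\sigma_j\Phi A_k-\sigma_k\Phi A_j&=\gamma_{*jk}\Phi, \notag\\
\gamma_{*jk}-\gamma_{jk}&=i(\sigma_j\Phi\Phi^*\sigma_k-\sigma_k\Phi\Phi^*\sigma_j). \notag
\end{align}
We then say that $A_1,\ldots,A_d$ are embedded in $\fV$.
\end{dfn}

Of these four identities we will use only the first two. For $t,u\in\R^d$ put
\[
A(t)=\sum_j t_jA_j,\qquad \sigma(t)=\sum_j t_j\sigma_j,\qquad \gamma(u,t)=\sum_{j,k}u_jt_k\gamma_{jk}.
\]
The positive cone of the vessel is
\[
\Pos(\fV)=\{\xi\in\R^d\mid \sigma(\xi)\geq\epsilon I \text{ for some } \epsilon>0\}.
\]
By continuity, $\sigma(t)\geq0$ for every $t\in\overline{\Pos(\fV)}$.

\section{The Very Reasonable Conditions} \label{sec:vr}

To each $\eta\in\R^d$ with $\sigma(\eta)$ invertible we attach the pencils
\[
L^\eta_t(z)=\sigma(\eta)^{-1}\bigl(z\sigma(t)+\gamma(\eta,t)\bigr),\qquad t\in\R^d,\ z\in\C.
\]

\begin{dfn}
The vessel $\fV$ satisfies the $VR$ conditions if, for some $\eta$ with $\sigma(\eta)$ invertible, and for all $t,u\in\R^d$ and $z\in\C$:
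\begin{gather}
[L^\eta_t(z),L^\eta_u(z)]=0, \label{eq:vr1}\\
\gamma(u,t)=\sigma(u)\sigma(\eta)^{-1}\gamma(\eta,t)-\sigma(t)\sigma(\eta)^{-1}\gamma(\eta,u). \label{eq:vr2}
\end{gather}
\end{dfn}

This is the definition of \cite[Secs.~3--4]{SV} without coordinates. Indeed, take $\eta=e_1$, $u=e_j$ and $t=e_k$. The coefficients of $z^2$, $1$ and $z$ in \eqref{eq:vr1} are the three commutator conditions stated there, and \eqref{eq:vr2} is the formula for $\gamma_{jk}$. Other directions correspond to linear changes of coordinates.

The vector $\eta$ need not lie in the positive cone, so we have to be able to change direction. The next lemma is the part of \cite[Cor.~4.3]{SV} that we need, with a different proof.

\begin{lem} \label{lem:direction}
If $\fV$ satisfies the $VR$ conditions and $\sigma(\xi)$ is invertible, then $[L^\xi_t(w),L^\xi_u(w)]=0$ for all $t,u\in\R^d$ and $w\in\C$.
\end{lem}
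\begin{proof}
Fix $w$ and put $K_t=L^\xi_t(w)$ and $a_t=\sigma(\xi)^{-1}\sigma(t)$. Regard $P_t=L^\eta_t(z)$ and $N=P_\xi-w$ as polynomials in $z$. The coefficient of $z^2$ in \eqref{eq:vr1}, together with \eqref{eq:vr2}, gives $\sigma(\xi)P_t-\sigma(t)P_\xi=\gamma(\xi,t)$. Hence $K_t=P_t-a_tN$. Since $N$ commutes with $P_u$,
\[
K_tK_u=K_tP_u-K_ta_uN=P_tP_u-(a_tP_u+K_ta_u)N.
\]
As $[P_t,P_u]=0$, it follows that $[K_t,K_u]=RN$ for an operator polynomial $R$. The left side does not depend on $z$, while $N$ has degree one and invertible leading coefficient $\sigma(\eta)^{-1}\sigma(\xi)$. Therefore $R=0$.
\end{proof}

\section{Unitary Dilations of Semigroups} \label{sec:main}

Let $C\subset\R^d$ be a convex cone. A commutative unitary dilation of the semigroup $(e^{iA(t)})_{t\in C}$ consists of a Hilbert space $\cK$, an isometry $\iota\colon\cH\to\cK$ and a strongly continuous unitary representation $\rho$ of $\R^d$ on $\cK$, such that
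\[
\iota^*\rho(t)\iota=e^{iA(t)},\qquad t\in C.
\]

\begin{dfn}
Commuting dissipative operators $A_1,\ldots,A_d$ have the dissipative embedding property if they are embedded in some vessel $\fV$ that satisfies the $VR$ conditions and has $e_1,\ldots,e_d\in\overline{\Pos(\fV)}$.
\end{dfn}

The following two statements are Theorems 6.3 and 6.4 of \cite{SV}.

\begin{thm} \label{thm:orthant}
If $A_1,\ldots,A_d$ have the dissipative embedding property, then $(e^{iA(t)})_{t\in\R^d_{\geq0}}$ has a commutative unitary dilation.
\end{thm}

\begin{thm} \label{thm:cone}
Let $A_1,\ldots,A_d$ be commuting dissipative operators, embedded in a vessel $\fV$ that satisfies the $VR$ conditions and has $\Pos(\fV)\neq\emptyset$. Then $(e^{iA(t)})_{t\in\overline{\Pos(\fV)}}$ has a commutative unitary dilation.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:orthant}]
The convex cone $\overline{\Pos(\fV)}$ contains $e_1,\ldots,e_d$, hence all of $\R^d_{\geq0}$. So Theorem \ref{thm:cone} applies.
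\end{proof}

\section{The Dilation (Proof of Theorem \ref{thm:cone})} \label{sec:dilation}

Fix $\xi\in\Pos(\fV)$, put $B=A(\xi)$ and $S=\sigma(\xi)^{1/2}$, and normalize the vessel by setting
\[
\Psi=S\Phi,\qquad \alpha(t)=S^{-1}\sigma(t)S^{-1},\qquad \beta(t)=S^{-1}\gamma(\xi,t)S^{-1}.
\]
The operators $\alpha(t)$ and $\beta(t)$ are selfadjoint and linear in $t$. Moreover $\alpha(\xi)=I$, and $\alpha(t)\geq0$ on $\overline{\Pos(\fV)}$. Equations \eqref{eq:coll} and \eqref{eq:input} give
\begin{align}
A(t)-A(t)^*&=i\Psi^*\alpha(t)\Psi, \label{eq:a}\\
\Psi A(t)^*&=\alpha(t)\Psi B^*+\beta(t)\Psi. \label{eq:b}
\end{align}
For fixed $z$, the operators $L_t(z)=z\alpha(t)+\beta(t)=SL^\xi_t(z)S^{-1}$ commute with each other by Lemma \ref{lem:direction}, and they are selfadjoint when $z$ is real. Thus
\[
(M(t)f)(s)=e^{iL_t(s)}f(s)
\]
defines a unitary representation $M$ of $\R^d$ on $L^2=L^2(\R,\frac{ds}{2\pi};\cE)$. It is strongly continuous by dominated convergence.

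We map $\cH$ into $L^2$ by taking boundary values of the function
\[
F(z)=\Psi(z-B^*)^{-1},
\]
defined on the resolvent set of $B^*$.

\begin{lem} \label{lem:embedding}
The open upper half-plane lies in the resolvent set of $B^*$. For every $h\in\cH$ the limits
\[
Vh=\lim_{y\downarrow0}F(\cdot+iy)h\ \text{ in } L^2,\qquad Qh=\lim_{r\to\infty}e^{irB}e^{-irB^*}h\ \text{ in } \cH
\]
exist. They define bounded operators with $Q\geq0$ and
\[
V^*V+Q=I,\qquad A(t)Q=QA(t)^*\quad (t\in\R^d).
\]
\end{lem}
\begin{proof}
Let $x(r)=e^{-irB^*}h$. By \eqref{eq:a} with $t=\xi$ we have $\frac{d}{dr}\|x(r)\|^2=-\|\Psi x(r)\|^2$. So the positive operators $Q_r=e^{irB}e^{-irB^*}$ decrease from $Q_0=I$ to a strong limit $Q\geq 0$, and
\begin{equation} \label{eq:energy}
\int_0^\infty\|\Psi x(r)\|^2\,dr=\|h\|^2-\langle Qh,h\rangle.
\end{equation}
In particular $e^{-irB^*}$ is a contraction for $r\geq0$. Its Laplace transform therefore gives the resolvent of $B^*$ in the upper half-plane, and
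\[
F(s+iy)h=-i\int_0^\infty e^{irs}e^{-ry}\,\Psi x(r)\,dr,\qquad y>0.
\]
By Plancherel's theorem the limit $Vh$ exists, and $\|Vh\|^2$ is the left side of \eqref{eq:energy}. Hence $V^*V+Q=I$.

Since $A(t)$ commutes with $B$, equation \eqref{eq:a} gives
\[
\langle (A(t)Q_r-Q_rA(t)^*)h,h\rangle=i\langle\alpha(t)\Psi x(r),\Psi x(r)\rangle.
\]
The left side converges as $r\to\infty$, and the right side is integrable over $(0,\infty)$ by \eqref{eq:energy}. So the limit is zero for every $h$, that is, $A(t)Q=QA(t)^*$.
\end{proof}

The next lemma is the main step.

\begin{lem} \label{lem:compression}
If $\alpha(t)\geq0$, then $V^*M(t)V=e^{iA(t)}V^*V$.
\end{lem}
\begin{proof}
Write $A$, $\alpha$ and $L$ for $A(t)$, $\alpha(t)$ and $L_t$. Multiplying \eqref{eq:b} on the right by $(z-B^*)^{-1}$, which commutes with $A^*$, we get
\[
L(z)F(z)-F(z)A^*=\alpha\Psi.
\]
Hence, differentiating $e^{-i(1-\tau)L(z)}F(z)e^{-i\tau A^*}$ in $\tau$ and integrating over $[0,1]$,
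\begin{equation} \label{eq:key}
F(z)e^{-iA^*}-e^{-iL(z)}F(z)=i\int_0^1e^{-i(1-\tau)L(z)}\,\alpha\Psi\, e^{-i\tau A^*}\,d\tau
\end{equation}
for all $z$ in the resolvent set of $B^*$. The right side is an entire function of $z$, which we call $G(z)$.

For $\im z\leq0$ the operator $-iL(z)$ has real part $(\im z)\alpha\leq0$, so $e^{-iL(z)}$ is a contraction. Also $F(z)=O(|z|^{-1})$ at infinity, because $B$ is bounded. The left side of \eqref{eq:key} thus shows that $G(z)=O(|z|^{-1})$ as $z\to\infty$ in the closed lower half-plane. In particular $s\mapsto G(s)h$ belongs to $L^2$ for every $h\in\cH$.

Fix $y>0$. The function $(z-iy-B)^{-1}\Psi^*G(z)$ is holomorphic for $\im z<y$, and it is $O(|z|^{-2})$ in the closed lower half-plane. At a real point $s$ it equals $F(s+iy)^*G(s)$. Cauchy's theorem, applied to large lower half-discs, gives
\[
\int_{\R}F(s+iy)^*G(s)\,ds=0.
\]
So $G(\cdot)h$ is orthogonal in $L^2$ to $F(\cdot+iy)k$ for all $h,k\in\cH$. Letting $y\downarrow0$ we obtain $V^*(G(\cdot)h)=0$.

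Finally, apply \eqref{eq:key} to $h$ at $z=s+iy$. Let $y\downarrow0$ along a sequence for which the limits defining $Vh$ and $Ve^{-iA^*}h$ hold almost everywhere. Since $G$ and $e^{-iL}$ are continuous, this gives
\[
G(\cdot)h=Ve^{-iA^*}h-M(-t)Vh.
\]
Therefore $V^*Ve^{-iA^*}=V^*M(-t)V$, and the lemma follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By Lemma \ref{lem:embedding} we have $Qe^{iA(t)^*}=e^{iA(t)}Q$ for all $t\in\R^d$. Consequently
\[
\|Q^{1/2}e^{iA(t)^*}h\|^2=\langle e^{-iA(t)}Qe^{iA(t)^*}h,h\rangle=\|Q^{1/2}h\|^2,
\]
and the rule
\[
W(t)Q^{1/2}h=Q^{1/2}e^{iA(t)^*}h
\]
defines an isometry $W(t)$ of $\cR=\overline{Q^{1/2}\cH}$. The operators $e^{iA(t)^*}$ form a norm continuous representation of $\R^d$, so $W$ is a strongly continuous unitary representation. Put
\[
\cK=L^2\oplus\cR,\qquad \iota h=(Vh,Q^{1/2}h),\qquad \rho(t)=M(t)\oplus W(t).
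\]
Then $\iota^*\iota=V^*V+Q=I$. For $t\in\overline{\Pos(\fV)}$ we have $\alpha(t)\geq0$, and Lemma \ref{lem:compression} gives
\[
\iota^*\rho(t)\iota=V^*M(t)V+Qe^{iA(t)^*}=e^{iA(t)}(V^*V+Q)=e^{iA(t)}. \qedhere
\]
\end{proof}

\begin{rem}
The hypotheses enter at separate places. The commutativity of the pencils makes $M$ a representation, \eqref{eq:a} gives Lemma \ref{lem:embedding}, \eqref{eq:b} gives the entire function $G$, and $\sigma(t)\geq0$ gives its decay. As usual, restricting $\rho$ to the closed span of the spaces $\rho(t)\iota\cH$, $t\in\R^d$, produces a minimal dilation.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} T. Ando, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{BS} J. A. Ball and H. Sau, \emph{Dilation and model theory for pairs of commuting contractions}, arXiv:2308.07589.

\bibitem{BV} J. A. Ball and V. Vinnikov, \emph{Overdetermined multidimensional systems: state space and frequency domain methods}, in: Mathematical Systems Theory in Biology, Communications, Computation, and Finance, IMA Vol. Math. Appl. \textbf{134}, Springer, 2003, 63--119.

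\bibitem{DSS} B. K. Das, J. Sarkar and S. Sarkar, \emph{Factorizations of contractions}, Adv. Math. \textbf{322} (2017), 186--200.

\bibitem{Dou} R. G. Douglas, \emph{Structure theory for operators. I}, J. Reine Angew. Math. \textbf{232} (1968), 180--193.

\bibitem{LKMV} M. S. Livsic, N. Kravitsky, A. S. Markus and V. Vinnikov, \emph{Theory of Commuting Nonselfadjoint Operators}, Kluwer, Dordrecht, 1995.

\bibitem{PS} S. Pal and P. Sahasrabuddhe, \emph{Minimal isometric dilations and operator models for the polydisc}, arXiv:2204.11391.

\bibitem{Par} S. Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Sau} H. Sau, \emph{And\^o dilations for a pair of commuting contractions: two explicit constructions and functional models}, arXiv:1710.11368.

\bibitem{SV} E. Shamovich and V. Vinnikov, \emph{Dilations of semigroups of contractions through vessels}, Integral Equations Operator Theory \textbf{87} (2017), 45--80. Numbering refers to arXiv:1605.01675.

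\bibitem{SN} B. Sz.-Nagy, \emph{Sur les contractions de l'espace de Hilbert}, Acta Sci. Math. (Szeged) \textbf{15} (1953), 87--92.

\bibitem{Zol} V. A. Zolotarev, \emph{Time cones and a functional model on a Riemann surface}, Math. USSR-Sb. \textbf{70} (1991), 399--429.

\end{thebibliography}
\end{document}
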